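\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{From the CHSH inequality to Hardy's paradox:\\
optimal quantum costs with many settings or outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Man\v{c}inska and Wehner placed the CHSH inequality and Hardy's paradox in one
family of non-local games. We extend their interpolation to any number of
settings and outcomes, and determine optimal quantum costs with no bound on the
dimension. For two settings and $d$ outcomes, we find the asymptotic cost,
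including its constant, of every game between the CGLMP inequality and Hardy's
paradox. In particular, the best success probability of the $d$-outcome paradox
is $1-(\pi^4+o(1))/\ln^2 d$, although numerical work had suggested that it
cannot exceed $1/2$. For two outcomes and any number of settings, we find the
exact optimum of Hardy's ladder paradox and show that it is attained by an
essentially unique two-qubit strategy.
\end{abstract}

\section{Introduction}

Bell~\cite{Bell} showed that measurements on two distant quantum systems can be
correlated in ways that local hidden variables cannot reproduce. For any test of
this phenomenon one would like to know how well quantum systems of arbitrary
dimension can perform. Tsirelson~\cite{Tsirelson} answered this question for the
Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH}. Much less is known for
tests with more settings or outcomes.

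The standard extensions of CHSH have a common form. Let $K\ge1$ and $n=2K+1$.
Label the settings by $s\in\{0,\dots,n\}$, giving the even ones to Alice and the
odd ones to Bob. Setting $s$ has an outcome $x_s\in\{0,\dots,d-1\}$. Put
\begin{equation}
 e_s=\Pr(x_s>x_{s+1})\quad(s<n),\qquad e_n=\Pr(x_n\ge x_0).
\end{equation}
Since $x_0\le x_1\le\dots\le x_n<x_0$ is impossible, classical correlations obey
\begin{equation}
 e_0+e_1+\dots+e_n\ge1. \label{eq:bell}
\end{equation}
For $d=2$ this is the chained CHSH inequality~\cite{BC}, whose quantum bound is
known~\cite{Wehner}. For $K=1$ it is the Collins-Gisin-Linden-Massar-Popescu
(CGLMP) inequality~\cite{CGLMP} in the form of Zohren and Gill~\cite{ZG}. There
the quantum minimum of the left-hand side is known to tend to zero as
$d\to\infty$~\cite{ZRGW}, and it has been determined numerically for
$d\le19$~\cite{Hsu}. To our knowledge, its rate of decay has not been determined.

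\paragraph{Hardy's paradox.}
Hardy's argument~\cite{Hardy} and its extensions use the same events, but replace
the inequality by two conditions:
\begin{enumerate}
\item $e_s=0$ for every $s<n$, so that the outcomes never decrease along the chain;
\item the \emph{success probability} $\Pr(x_n<x_0)=1-e_n$ is positive.
\end{enumerate}
By~\eqref{eq:bell}, no classical theory satisfies both. Let $P_{K,d}$ be the
supremum of the quantum success probability under Condition~(1).

The original paradox has $K=1$ and $d=2$. Rabelo, Law and Scarani~\cite{RZS}
proved that $P_{1,2}$ equals Hardy's qubit value $(5\sqrt5-11)/2$ and that this
value identifies the state. The case $d=2$ with general $K$ is the \emph{ladder}
of Boschi, Branca, De Martini and Hardy~\cite{BBDH}, who optimized it over
qubits. The reduction to qubits in~\cite{RZS} needs two settings per party, and
the upper limits obtained from the chained inequality~\cite{Cereceda} do not meet
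the qubit value.

The case $K=1$ with general $d$ is due to Chen, Cabello, Xu, Su, Wu and
Kwek~\cite{Chen}. They reached a success probability of about $0.417$ at
$d=28000$. From their numerical observations they argued that $1/2$ cannot be
surpassed, and they asked whether $1/2$ is the limit. General $K$ and $d$ were
studied in~\cite{Meng,CMTL}. Success probabilities close to one can be obtained
from many parallel copies of Hardy's test~\cite{MV}, but that construction imposes
different conditions.

\section{Unifying the inequalities and the paradoxes}

Man\v{c}inska and Wehner~\cite{MW} observed that CHSH and Hardy's paradox become
members of one family of games when a cost is attached to each pair of answers.
They proposed studying the games in between, and treating other Bell inequalities
in the same way. We do this for~\eqref{eq:bell}. With two settings and many
outcomes, a single quantum inequality turns out to govern the whole
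interpolation.

\paragraph{A three-parameter family of games.}
For $\lambda\in[1,\infty]$ define the game $G_{K,d}(\lambda)$ as follows. The
referee asks a uniformly random pair of questions $(s,s+1)$, with indices modulo
$n+1$. For $s<n$ the players pay $\lambda$ if $x_s>x_{s+1}$. For $s=n$ they pay
$1$ if $x_n\ge x_0$. With the convention $\infty\cdot0=0$, the expected cost is
\begin{equation}
 c=\frac{\lambda(e_0+\dots+e_{n-1})+e_n}{2K+2}. \label{eq:cost}
\end{equation}
The classical cost is $1/(2K+2)$: it is at least this by~\eqref{eq:bell}, and
always answering $0$ attains it. The quantum cost $c_q$ is the infimum
of~\eqref{eq:cost} over states and POVMs of arbitrary finite dimension. By
purification we may take the state to be pure. The choice $\lambda=1$ gives the
Bell inequality, while $\lambda=\infty$ gives the paradox, with
$c_q=(1-P_{K,d})/(2K+2)$.

Let us compare this with the games $G(\phi,w)$ of~\cite{MW}, which have $K=1$ and
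$d=2$. After relabeling, they charge $1/w$ for $x_s>x_{s+1}$ and $w$ for
$x_s<x_{s+1}$ when $s<3$. On the last pair they charge $0$, $\cos\phi$ or
$\sin\phi$ according as $x_3$ is smaller than, equal to or larger than $x_0$. The
differences
$\Pr(x_s<x_{s+1})-\Pr(x_s>x_{s+1})=\langle x_{s+1}\rangle-\langle x_s\rangle$
telescope. Hence on the curve $w=\cos\phi-\sin\phi$ every strategy has cost
$(\cos\phi+w)c-w/4$, where $\lambda=(w+1/w)/(\cos\phi+w)$. This curve joins CHSH,
$G(0,1)$, to Hardy's paradox, $G(\pi/4,0)$.

\paragraph{Quantum costs.}
We prove two results.

\medskip\noindent\textbf{Result 1 (many outcomes).}
{\itshape As $d\to\infty$, uniformly in $\lambda\in[1,\infty]$,
\begin{equation}
 c_q\big(G_{1,d}(\lambda)\big)=\frac{\pi^4+o(1)}{4\,(1+3/\lambda)\ln^2d}.
 \label{eq:main}
\end{equation}
In particular $P_{1,d}=1-(\pi^4+o(1))/\ln^2d$, and the quantum minimum of the
CGLMP expression $e_0+\dots+e_3$ is $(\pi^4+o(1))/(4\ln^2d)$. For fixed $K\ge2$ we
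have $P_{K,d}\ge1-O(d^{-(K-1)/(2K)})$.}

\medskip\noindent\textbf{Result 2 (many settings).}
{\itshape For every $K\ge1$,
\begin{equation}
 P_{K,2}=\max_{a>0}p(a),\qquad
 p(a)=\frac{\sinh^2(Ka)}{2\cosh(a)\cosh^2(na/2)}. \label{eq:ladder}
\end{equation}
The maximizer $a_K$ is unique. On the support of its state and up to local
unitaries, every optimal pure-state strategy is the qubit
strategy~\eqref{eq:qubit} with $a=a_K$, tensored with a state that is not
measured.}

\medskip
The qubit value in~\eqref{eq:ladder} is that of~\cite{BBDH}. What is new is its
optimality in all dimensions, and the uniqueness, for $K\ge2$. For each result we
first give the strategy and then show that it cannot be improved.

\paragraph{Many outcomes: strategies from polynomials.}
Let $\|\cdot\|$ be the normalized $L^2$ norm on the unit circle. For a function
$h$ on the circle define
\begin{equation}
 \Phi_h(z)=\arg\big(-z\,h(z)^{n+1}\big)\in(-\pi,\pi],\qquad
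 \eta(h)=\|h\Phi_h\|/\|h\|,
\end{equation}
with $\arg0=0$. Let $h\ne0$ be a polynomial of degree at most $R$, and suppose
that $N=d-nR$ exceeds $(n+1)R+1$. We claim that for any $t_0,\dots,t_n\ge0$ with
sum one there is a strategy with
\begin{equation}
 e_s\le t_s^2\,\eta(h)^2\quad(s<n),\qquad
 e_n\le t_n^2\,\eta(h)^2+\frac{(n+1)R+1}{N}. \label{eq:poly}
\end{equation}
For $t_n=1$ this strategy satisfies Condition~(1) exactly. We use Fourier bases,
as is customary for CGLMP~\cite{CGLMP,ZRGW}, with phases adapted to $h$ and a
different labeling of the outcomes for each question.

Normalize $\|h\|=1$ and let $z_j=z_0e^{2\pi ij/N}$ for $j\in\Z_N$, where
$|z_0|=1$. Since $R<N$, the mean of $|h(z_j)|^2$ over $j$ is one. By averaging, we
can choose $z_0$ so that the mean of $|h(z_j)\Phi_h(z_j)|^2$ is at most
$\eta(h)^2$. Put
\[
 h_s=h\quad(s<n),\qquad h_n=-zh,\qquad g_s=h_se^{-it_s\Phi_h}.
\]
Each $g_s$ has modulus $|h|$, and their product is $|h|^{n+1}$. So there are
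phases $u_s(j)$, with $u_{n+1}=u_0$, such that
$g_s(z_j)=|h(z_j)|\,u_{s+1}(j)\overline{u_s(j)}$.

The players share $N^{-1/2}\sum_j|h(z_j)|\,\ket{jj}$. On question $s$ they measure
in the basis
\[
 N^{-1/2}\sum_je^{2\pi ijx/N}\,\overline{u_s(j)}\,\ket j,\qquad x\in\Z_N,
\]
with Bob using the complex conjugate vectors. The questions $(s,s+1)$ then give
the outcomes $(x,x')$ with probability $|\hat g_s(x'-x)|^2/N$, where
$\hat g(k)=N^{-1}\sum_jg(z_j)e^{-2\pi ijk/N}$. In particular, each single outcome
is uniform. Call a pair of outcomes \emph{good} if $x'-x$ is congruent modulo $N$
to some $k\in\{0,\dots,R\}$ when $s<n$, or to some $k\in\{1,\dots,R+1\}$ when
$s=n$. These sets contain the support of $\hat h_s$. By Parseval's identity, the
pair fails to be good with probability at most
\[
 \frac1N\sum_j|g_s(z_j)-h_s(z_j)|^2\le t_s^2\,\eta(h)^2 .
\]

The answer $x_s$ is the representative of the outcome in
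$[sR,sR+N)\subseteq[0,d)$. For $s<n$ we always have $x_{s+1}-x_s>R-N$, so a good
pair has $x_{s+1}\ge x_s$. For $s=n$, a good pair with $x_n<N-R-1$ has
$x_0=x_n+k>x_n$. There are $(n+1)R+1$ other values of $x_n$. This
proves~\eqref{eq:poly}.

\paragraph{Many outcomes: choosing the polynomial.}
We take $h$ to be the Taylor polynomial of degree $R$ of a function $f$ with
$f(0)=1$. For $|z|=1$, the map $\xi\mapsto|\xi|\,|\arg(-z\xi^{n+1})|$ has radial
slope at most $\pi$ and angular slope at most $n+1$. Therefore
\begin{equation}
 \|h\Phi_h\|\le\|f\Phi_f\|+(n+1+\pi)\|h-f\|. \label{eq:lip}
\end{equation}
Our choice of $f$ rests on the identity $-z/(1-z)^2=|1-z|^{-2}$ on the circle. It
shows that $f=(1-z)^{-1/(K+1)}$ has $\Phi_f=0$.

The Taylor coefficients of this function are $O(k^{-K/(K+1)})$. For $K\ge2$ they
are square summable, and~\eqref{eq:lip} gives $\eta(h)^2=O(R^{-(K-1)/(K+1)})$.
Taking $t_n=1$ and $R=\lfloor d^{(K+1)/(2K)}\rfloor$ in~\eqref{eq:poly} proves the
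last claim of Result~1.

For $K=1$ the function is $(1-z)^{-1/2}$, which just fails to be square
integrable. The same singularity appears in the states of~\cite{ZRGW}. We damp it
with a cosine in the logarithmic scale; compare the $1/\ln^2$ correction in the
finite Hilbert inequality~\cite{dBW}. Write $L=\ln d$ and set
\[
 R=\lfloor d/L^3\rfloor,\quad M=d/L^5,\quad \rho=1-\frac1M,\quad \Lambda=\ln M,
 \quad \gamma=\frac{\pi}{2(\Lambda+\Lambda^{1/4})},
\]
\begin{equation}
 f(z)=e^{\ell/2}\cos(\gamma\ell),\qquad \ell=-\ln(1-\rho z).
\end{equation}
On the disc $|z|\le1+1/M$ this function is analytic and $O(M)$. Cauchy's estimates
give $\|h-f\|=O\big(M^2(1+1/M)^{-R}\big)=o(1/d)$, so it suffices to bound
$\eta(f)$.

For $z=e^{it}$ with $|t|\le\pi$, write $\ell=v+iv'$. Then $-\ln2\le v\le\Lambda$
and $|v'|<\pi/2$. We have
\[
 \frac{\cos\gamma\ell}{\cos\gamma v}=\cosh\gamma v'-i\tan(\gamma v)\sinh\gamma v',
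 \qquad \gamma|\tan\gamma v|\le\Lambda^{-1/4}.
\]
Thus $|f|^2=(1+o(1))e^v\cos^2\gamma v$ uniformly in $t$, and
$|\arg\cos\gamma\ell|\le\frac\pi2\gamma|\tan\gamma v|$. The number
$(1-z)/(1-\rho z)$ is at distance $e^{v-\Lambda}\le1$ from one, so its argument has
modulus at most $\frac\pi2e^{v-\Lambda}$. From
$-zf^4=|1-z|^{-2}\big(\frac{1-z}{1-\rho z}\big)^2\cos^4\gamma\ell$ we obtain
\begin{equation}
 |\Phi_f|\le2\pi\gamma|\tan\gamma v|+\pi e^{v-\Lambda}. \label{eq:phase}
\end{equation}

Now $e^{-2v}=M^{-2}+4\rho\sin^2(t/2)$. So $e^v$ is within constant factors of
$\min(M,1/|t|)$, and it equals $(1+o(1))/|t|$ for $L/M\le|t|\le1/L$. Consequently
the measure $e^v\,dt$ has total mass $(2+o(1))\Lambda$, gives mass $O(1)$ to each
unit interval of values of $v$, and makes $v/\Lambda$ asymptotically uniform on
$[0,1]$. It follows that $\int e^v\cos^2(\gamma v)\,dt$ and
$\int e^v\sin^2(\gamma v)\,dt$ both equal $(1+o(1))\Lambda$. Using
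$\cos\gamma v\le\gamma(\Lambda^{1/4}+\Lambda-v)$, we also get
\[
 \int e^v\cos^2(\gamma v)\,e^{2(v-\Lambda)}\,dt=O(\gamma^2\Lambda^{1/2}).
\]
Together with~\eqref{eq:phase} and~\eqref{eq:lip}, these estimates give
\begin{equation}
 \eta(h)\le(1+o(1))\,2\pi\gamma=\frac{\pi^2+o(1)}{L}.
\end{equation}
Choose $t_3=1/(1+3/\lambda)$ and $t_0=t_1=t_2=t_3/\lambda$ in~\eqref{eq:poly}. Then
$4c\le t_3\,\eta(h)^2+O(L^{-3})$, which is the upper bound in~\eqref{eq:main}.

\paragraph{Many outcomes: a quantum inequality.}
We now show that for $K=1$ every quantum strategy satisfies
\begin{equation}
 \epsilon:=\sqrt{e_0}+\sqrt{e_1}+\sqrt{e_2}+\sqrt{e_3}\ \ge\
 \frac{\pi^2-o(1)}{\ln d}, \label{eq:root}
\end{equation}
where the $o(1)$ term depends only on $d$. The Cauchy-Schwarz inequality gives
$\epsilon^2\le4c\,(1+3/\lambda)$, so~\eqref{eq:root} completes the proof of
Result~1.

We may assume that $\epsilon\le\pi^2/L$ and, by Naimark dilation, that the
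measurements are projective. Let $\psi$ be the state, and let $X_s$ be the
observable with value $x_s+s/4$, for $s=0,1,2,3$. Indices are now taken modulo
four. The observables $X_s$ and $X_{s+1}$ commute, and $\Delta_s=X_{s+1}-X_s$ has
its spectrum in $(\Z+\frac14)\cap(-d,d)$. Split $\psi=\psi_s^++\psi_s^-$ according
to the sign of $\Delta_s$. Then $e_s=\|\psi_s^-\|^2$ for all four values of $s$.

Let $\Pi^s_k$ and $Q^s_y$ be the spectral projectors of $\Delta_s$ and $X_s$. For a
function $F$ on $\Z+\frac12$ define
\begin{equation}
 T_s(F)=\sum_{k,k'}F(k+k')\,\Pi^s_k\Pi^{s+1}_{k'}
       =\sum_{y,y'}F(y'-y)\,Q^s_yQ^{s+2}_{y'}.
\end{equation}
For $F(m)=e^{itm}$ both sums equal the unitary $e^{-itX_s}e^{itX_{s+2}}$, so they
agree for all $F$ by linearity. The second form shows that, for real $F$,
\begin{equation}
 T_{s+2}(F)=T_s(F)^*\ \text{ if $F$ is even},\qquad
 T_{s+2}(F)=-T_s(F)^*\ \text{ if $F$ is odd}. \label{eq:sym}
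\end{equation}

Fix $\theta\in(0,\pi/2)$. The error terms below may depend on $\theta$ but not on
the strategy. Let $\omega(u)=\tan(\theta u)$ on $[0,1]$, so that
$\omega'=\theta(1+\omega^2)$ and $\omega''\ge0$. We use the test functions
\begin{equation}
 \chi(m)=\theta+\int_0^1\big(1-e^{-|m|d^{-u}}\big)\,\omega''(u)\,du,\qquad
 \sigma(m)=\sgn(m)\chi(m).
\end{equation}
Since $e^{-r|m|}$ is the characteristic function of a Cauchy distribution,
$T_s(e^{-r|\cdot|})$ is an average of unitaries. Hence $\|T_s(\chi)\|=O(1)$. Let
$B=\lceil L^{1/3}\rceil$, and define the \emph{band} $b(k)$ to be the least
$b\in\{1/B,2/B,\dots,1\}$ with $|k|\le d^b$. Put
\[
 H_s=\|\omega(b(\Delta_s))\psi\|,\qquad
 M_s=\re\langle\psi_s^+,T_s(\chi)\psi_{s+1}^+\rangle .
\]
We will bound $M_s$ from below and from above in terms of the numbers $H_s$.

\emph{Lower bound on $M_s$.} On the positive parts the exponentials factorize, so
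\[
 \re\langle\psi_s^+,T_s(e^{-r|\cdot|})\psi_{s+1}^+\rangle
 =\re\langle e^{-r\Delta_s}\psi_s^+,e^{-r\Delta_{s+1}}\psi_{s+1}^+\rangle
 \le\tfrac12\langle\psi,(e^{-2r|\Delta_s|}+e^{-2r|\Delta_{s+1}|})\psi\rangle .
\]
As $\langle\psi_s^+,\psi_{s+1}^+\rangle=1+o(1)$, this gives
$M_s\ge\frac12\langle\psi,(\chi(2\Delta_s)+\chi(2\Delta_{s+1}))\psi\rangle-o(1)$.
Let $\beta=b(k)-1/B$. Either $\beta=0$ or $|k|>d^\beta$, and in both cases
\[
 \chi(2k)\ge\theta+\int_0^\beta\big(1-e^{-d^{\beta-u}}\big)\omega''(u)\,du
 =\omega'(\beta)-O(1/L)=\omega'(b(k))-o(1).
\]
Using $\omega'=\theta(1+\omega^2)$ we conclude that
\begin{equation}
 M_s\ge\theta\Big(1+\tfrac12\big(H_s^2+H_{s+1}^2\big)\Big)-o(1),\qquad
 M_{s+2}=M_s+o(1). \label{eq:Mlow}
\end{equation}
The second statement follows from~\eqref{eq:sym}, because
$M_s=\re\langle\psi,T_s(\chi)\psi\rangle+o(1)$.

\emph{The size of $T_s(\sigma)$.} We claim that $\|T_s(\sigma)\|=O(L)$ and
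\begin{equation}
 \|T_s(\sigma)\psi\|\le\frac{2L}\pi\big(H_{s+1}+o(1)\big),\qquad
 \|T_s(\sigma)^*\psi\|\le\frac{2L}\pi\big(H_s+o(1)\big). \label{eq:trunc}
\end{equation}
This is a weighted version of the logarithmic bound for triangular
truncation~\cite{ACN}. Cut $T_s(\sigma)$ into blocks according to the bands of $k$
and $k'$. If the bands differ, then $k+k'$ has the sign of the term in the higher
band. Such a block is the corresponding block of $T_s(\chi)$, multiplied on the
left by $\sgn\Delta_s$ or on the right by $\sgn\Delta_{s+1}$. The off-diagonal
blocks therefore have total norm $O(B^2)=o(L)$.

For the diagonal blocks we use the identity
\[
 \sgn(m)e^{-r|m|}=\frac2\pi\int_0^\pi q_r(t)\sin(mt)\,dt,\qquad
 q_r(t)=\frac{\cosh(r/2)\sin(t/2)}{2\big(\sinh^2(r/2)+\sin^2(t/2)\big)},
\]
for $m\in\Z+\frac12$ and $0\le r\le1$. For $r>0$ it holds because $q_r(t)$ is the
sum of $e^{-rm}\sin(mt)$ over positive half-integers $m$, and the case $r=0$
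follows by dominated convergence. The formula for $q_r$ gives $q_0(t)=1/t+O(1)$ and
$0\le q_0-q_r\le q_0\min(1,4r^2/t^2)$.

For $F(m)=\sin(mt)$, the operator
$T_s(F)=\sin(t\Delta_s)\cos(t\Delta_{s+1})+\cos(t\Delta_s)\sin(t\Delta_{s+1})$ is a
contraction. Its $(b,b)$ block thus has norm at most $\min(1,2td^b)$. Splitting the
integrals at $t=d^{-b}$ and at $t=r=d^{-u}$, we find
\begin{align*}
 \int_0^\pi q_0\min(1,2td^b)\,dt&\le bL+O(1),\\
 \int_0^\pi(q_0-q_r)\min(1,2td^b)\,dt&\le\max(b-u,0)L+O(1).
\end{align*}
So the $(b,b)$ block of $T_s(\sigma)$ has norm at most
\[
 \frac{2L}\pi\Big(\theta b+\int_0^b(b-u)\omega''(u)\,du\Big)+O(1)
 =\frac{2L}\pi\,\omega(b)+O(1).
\]
Different diagonal blocks have orthogonal supports and orthogonal ranges, and the
claim follows.

\emph{Upper bound on $M_s$.} Let $H=\max_s\min(H_s,H_{s+1})$.
By~\eqref{eq:sym} we have $T_s(\sigma)\psi=-T_{s+2}(\sigma)^*\psi$,
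so~\eqref{eq:trunc} bounds this vector both in terms of $H_{s+1}$ and in terms of
$H_{s+2}$. Hence all the vectors $T_s(\sigma)\psi$ and $T_s(\sigma)^*\psi$ have norm
at most $\frac{2L}\pi(H+o(1))$. In the definition of $M_s$ we may replace $\chi$ by
$\sigma$, since only positive $k$ and $k'$ occur. Substituting
$\psi^+_s=\psi-\psi^-_s$ and $\psi^+_{s+1}=\psi-\psi^-_{s+1}$ yields
\begin{equation}
 M_s\le\re\langle\psi,T_s(\sigma)\psi\rangle
 +\frac{2L}\pi H\big(\sqrt{e_s}+\sqrt{e_{s+1}}\big)+o(1), \label{eq:Mup}
\end{equation}
because the term with two negative parts is $O(L\epsilon^2)=o(1)$.

Choose $s$ attaining the maximum in $H$, and add~\eqref{eq:Mup} for $s$ and $s+2$.
The first terms on the right cancel by~\eqref{eq:sym}. With~\eqref{eq:Mlow} we get
\[
 2\theta(1+H^2)\le\frac{2L\epsilon}{\pi}H+o(1)
 \le\frac{L\epsilon}\pi(1+H^2)+o(1).
\]
Thus $L\epsilon\ge2\pi\theta-o(1)$. Since $\theta<\pi/2$ was arbitrary, this
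proves~\eqref{eq:root}.

\paragraph{Hardy's ladder: the qubit strategy.}
We turn to Result~2, so now $d=2$. Restrict to the supports of the state, and let
$D>0$ be the diagonal matrix of its Schmidt coefficients, with $\tr D^2=1$. Let
$0\le E_s\le I$ be the POVM element for $x_s=1$, compressed to the support and
transposed if it is Bob's. For settings of different parties,
\[
 \Pr(x_s=1,\,x_{s'}=0)=\tr\big(E_sD(I-E_{s'})D\big).
\]
Condition~(1) is therefore equivalent to $DE_s=E_{s+1}DE_s$ for $s<n$. By induction,
\begin{equation}
 (I-E_{s'})D^{s'-s}E_s=0\qquad(0\le s<s'\le n). \label{eq:chain}
\end{equation}
In this notation the strategy of~\cite{BBDH} is
\begin{equation}
 D_a=\frac{e^{a\sigma_z/2}}{\sqrt{2\cosh a}},\qquad E_s=\ket{v_s}\bra{v_s},\qquad
 \ket{v_s}\propto D_a^{\,s-n/2}\big(\ket0+\ket1\big). \label{eq:qubit}
\end{equation}
It satisfies~\eqref{eq:chain} and succeeds with probability
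$|\bra{v_n^\perp}D_a\ket{v_0}|^2=p(a)$. On $a>0$, the logarithmic derivative
$2K\coth(Ka)-\tanh a-n\tanh(na/2)$ of $p$ decreases strictly from $+\infty$ to $-2$.
So $p$ has a unique positive maximizer $a_K$.

\paragraph{Hardy's ladder: arbitrary dimension.}
Consider any strategy satisfying~\eqref{eq:chain}. Its success probability is
$\tr(U_+U_-)$, where
\[
 U_+=D^{1/2}E_0D^{1/2},\qquad U_-=D^{1/2}(I-E_n)D^{1/2},\qquad 0\le U_\pm\le D .
\]
Let $V=D^{n/2}\ran E_0$. Then $\ran U_+=D^{-K}V$, and~\eqref{eq:chain} gives
$\ran U_-\subseteq D^{-K}V^\perp$. Let $S_0$ be $+1$ on $V$ and $-1$ on $V^\perp$.
For $0\le j\le K$ take the polar decomposition
\[
 S_j:=D^jS_0D^{-j}=e^{Y_j}J_j,
\]
with $Y_j$ Hermitian and $J_j$ unitary. This is a convenient form of the theory of
two subspaces~\cite{Halmos}. Since $S_j=S_j^{-1}$, uniqueness of the polar
decomposition gives $J_j=J_j^*$ and $J_jY_jJ_j=-Y_j$. Also $Y_0=0$, and
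$S_{j+1}D=DS_j$ gives
\begin{equation}
 J_{j+1}DJ_j=e^{-Y_{j+1}}De^{Y_j}. \label{eq:inter}
\end{equation}
Put $A_j=Y_j/j$ for $j\ge1$, and abbreviate $A=A_K$ and $J=J_K$. The function
\[
 \varphi(a)=1-\frac{1+e^{-2a}}{1+e^{na}}
\]
is strictly increasing, is smaller than one, and satisfies
$\varphi(-a)=-e^{2a}\varphi(a)$. We will prove that
\begin{align}
 \tr\big(D^2\varphi(A)\big)&\ge0, \label{eq:mono}\\
 \tr(U_+U_-)&\le\tr\big(D^2\,p(A)\,(I-\varphi(A))\big). \label{eq:end}
\end{align}
Since $p$ is even and $1-\varphi>0$, these imply
$\tr(U_+U_-)\le p(a_K)\tr\big(D^2(I-\varphi(A))\big)\le p(a_K)$, which
is~\eqref{eq:ladder}.

\emph{Proof of~\eqref{eq:mono}.} Let $Q^j_y$ now be the spectral projectors of
$Y_j$, and set $\mu_j(y,y')=\|Q^{j+1}_{y'}DQ^j_y\|_2^2$ in the Hilbert-Schmidt norm.
This distribution has marginals $\tr(D^2Q^j_y)$ and $\tr(D^2Q^{j+1}_{y'})$.
By~\eqref{eq:inter} it obeys
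\begin{equation}
 \mu_j(-y,-y')=e^{2(y-y')}\mu_j(y,y'), \label{eq:fluct}
\end{equation}
which has the form of Crooks' fluctuation relation~\cite{Crooks}.

Let $m_j=\tr(D^2\varphi(A_j))$. In $m_1=\sum_{y'}\mu_0(0,y')\varphi(y')$ the terms
at $y'$ and $-y'$ cancel by~\eqref{eq:fluct}, so $m_1=0$. For $1\le j<K$ write
$y=ja$, $y'=(j+1)b$ and $\kappa_r=(1-e^{-2r(b-a)})/r$. Averaging the contributions
of $(y,y')$ and $(-y,-y')$ gives
\begin{equation}
 (j+1)m_{j+1}-jm_j=\frac{j(j+1)}2\sum_{y,y'}\mu_j(y,y')
 \big[\varphi(b)\kappa_j-\varphi(a)\kappa_{j+1}\big]. \label{eq:step}
\end{equation}
By construction the summands at $(y,y')$ and $(-y,-y')$ are equal, so we need only
check their sign for $a\ge0$. The bracket equals
\[
 \big(\varphi(b)-\varphi(a)\big)\kappa_j+\varphi(a)(\kappa_j-\kappa_{j+1}).
\]
Both factors of the first term have the sign of $b-a$. In the second term
$\varphi(a)\ge0$, and $\kappa_j\ge\kappa_{j+1}$ because $r\mapsto1-e^{-2r(b-a)}$ is
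concave and vanishes at zero. So the bracket is non-negative, and it vanishes only
if $a=b$. Hence $Km_K\ge\dots\ge m_1=0$.

\emph{Proof of~\eqref{eq:end}.} The operator $S_K^*=D^{-K}S_0D^K=e^{-KA}J$ acts as
$\pm1$ on $\ran U_\pm$, so $JU_\pm=\pm e^{KA}U_\pm$. Consequently the operators
\[
 W_\pm=\frac{e^{-nA/2}\pm e^{A/2}J}{2\cosh(nA/2)}
\]
satisfy $W_\pm U_\pm=U_\pm$; note that the denominator commutes with $J$. It follows
that $U_\pm=W_\pm U_\pm W_\pm^*\le W_\pm DW_\pm^*$. Multiplying out gives
\[
 W_+^*W_-=C_1-C_2,\qquad C_1=g(A)J,\quad C_2=g(A)e^{-(K+1)A},\quad
 g(a)=\frac{\sinh(Ka)}{2\cosh^2(na/2)} .
\]
Here $C_2$ is Hermitian, and $C_1$ is anti-Hermitian because $g$ is odd. The cross
terms therefore cancel in
\[
 \tr(U_+U_-)\le\tr\big(D(C_1-C_2)D(C_1-C_2)^*\big)
 =\tr(DC_1DC_1^*)+\tr(DC_2DC_2).
\]
The last term equals $\tr(D^2C_2^2)-\frac12\|[D,C_2]\|_2^2$. For the other term, let
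$\nu_{a,b}=\nu_{b,a}$ be the Hilbert-Schmidt norm of the block of $D$ between the
eigenspaces of $A$ with eigenvalues $a$ and $b$. The Cauchy-Schwarz inequality,
followed twice by the inequality of arithmetic and geometric means, gives
\[
 \tr(DC_1DC_1^*)\le\sum_{a,b}|g(a)g(b)|\,\nu_{a,b}\,\nu_{-a,-b}
 \le\sum_{a,b}|g(a)g(b)|\,e^{-(a+b)/2}\nu_{a,b}^2
 \le\tr\big(D^2g(A)^2e^{-A}\big).
\]
Since $g(a)^2\big(e^{-a}+e^{-(n+1)a}\big)=p(a)(1-\varphi(a))$, this
proves~\eqref{eq:end}.

\paragraph{Hardy's ladder: uniqueness.}
Suppose the success probability equals $p(a_K)$. Then all the inequalities above are
equalities. As $D>0$, the spectrum of $A$ lies in $\{\pm a_K\}$. Moreover
$[D,C_2]=0$, and $C_2$ has opposite signs on the two eigenspaces of $A$, so
$[D,A]=0$. Next, $m_K=0$ forces each $\mu_j$ in~\eqref{eq:step} to be supported on
$a=b$. This means $A_{j+1}D=DA_j$, and hence $A_1=A$.

For $j=0$, Equation~\eqref{eq:inter} now reads $(J_1S_0)(S_0DS_0)=e^{-A}D>0$. By
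uniqueness of the polar decomposition, $J_1=S_0$ and $S_0DS_0=e^{-A}D$. Thus $S_0$
anticommutes with $A$, and $e^{-A/2}D$ commutes with both. In a suitable basis,
\[
 A=a_K\,\sigma_z\otimes I,\qquad S_0=\sigma_x\otimes I,\qquad
 D=D_{a_K}\otimes D',
\]
with $D'>0$ and $\tr D'^2=1$. Since $\ran E_0=D^{-n/2}V$ and
$\ran(I-E_n)\subseteq D^{-n/2}V^\perp$, we have $E_0=\ket{v_0}\bra{v_0}\otimes E$ and
$I-E_n=\ket{v_n^\perp}\bra{v_n^\perp}\otimes E'$ for some $0\le E,E'\le I$. The
success probability is $p(a_K)\tr(ED'E'D')$, which forces $E=E'=I$. Finally,
\eqref{eq:chain} for the pairs $(0,s)$ and $(s,n)$ gives
$E_s=\ket{v_s}\bra{v_s}\otimes I$ for $0<s<n$. This completes the proof of Result~2.

\section{Conclusion}

With many outcomes, the CGLMP inequality and Hardy's paradox are limited by the
same quantum inequality~\eqref{eq:root}. To leading order, the players must incur a
total error amplitude of $\pi^2/\ln d$, and they may divide it among the four pairs
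of questions as they wish. In the CGLMP game they divide it equally. In Hardy's
game they must place all of it on one pair, which costs four times as much. In
particular, no fixed finite penalty reproduces the quantum cost of the paradox once
$d$ is large.

This answers the question of~\cite{Chen}: the limiting success probability is one.
The convergence is slow, which may explain why it was not seen numerically. The
leading term $\pi^4/\ln^2d$ falls below $1/2$ only when $d$ exceeds $10^6$. For the
binary ladder, on the other hand, larger systems never help, and the optimal success
probability certifies the state and all $2K+2$ measurements.

Several questions remain. Our formula for many outcomes is asymptotic and does not
give the exact cost at a fixed $d$. For $K\ge2$ we have shown that the cost decays
at least polynomially in $d$, but we have not determined the exponent. We also do
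not know whether qubits stay optimal for $G_{K,2}(\lambda)$ when $K\ge2$ and
$1<\lambda<\infty$.

\end{document}
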